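# Composants of the pseudo-circle are homeomorphic to those of the pseudo-arc

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a composant of an indecomposable continuum is homeomorphic to a composant of the pseudo-arc if and only if all its non-degenerate subcontinua are pseudo-arcs. In particular, all composants of the pseudo-circle and of all pseudo-solenoids are mutually homeomorphic. This gives hereditarily indecomposable counterparts to the theorems of Bandt and de Man on the buckethandle and the solenoids. It contrasts with results of Kennedy–Rogers and Boroński, according to which the composants of the pseudo-circle fall into uncountably many classes under homeomorphisms of the whole continuum.

When the ambient continuum is hereditarily indecomposable, the homeomorphism is the restriction of a generic map onto the pseudo-arc. The general case is reduced to this one by an intrinsic characterisation of the composants of hereditarily indecomposable continua.

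## 1. Introduction

A non-degenerate indecomposable continuum is the disjoint union of uncountably many dense connected sets, its composants. The problem of deciding when two composants are homeomorphic goes back to Knaster, who posed it for the buckethandle. Bandt [1] showed that all composants of the buckethandle are homeomorphic, except for the one containing the endpoint. De Man [13] then proved that any two composants of any two solenoids are homeomorphic. In both cases the composants in question are one-to-one images of the line, and the proofs rest on an analysis of the returns of this line to a transversal.

In this article we solve the corresponding problem for the pseudo-circle, whose composants contain no arcs. This continuum was constructed by Bing [3], and it appears in surface dynamics as a minimal set of smooth diffeomorphisms [7]. Its non-degenerate proper subcontinua are pseudo-arcs. However, while the pseudo-arc is homogeneous [2], so that its composants are all alike, the pseudo-circle is not [6, 16].

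Kennedy and Rogers [10] proved that the homeomorphism group of the pseudo-circle has uncountably many orbits, each a union of composants. Kuperberg and Gammon [12] asked whether the two ends of the infinite cyclic cover can be used to classify the composants. Recently, Boroński [4] used the growth of subcontinua in this cover to exhibit continuum many composants, none of which is carried to another by a homeomorphism of the pseudo-circle. These invariants depend on the ambient continuum, and to our knowledge it has remained open whether the composants differ as topological spaces. They do not. In fact, the ambient continuum plays no role at all.

**Theorem 1.1.** *A composant of an indecomposable continuum is homeomorphic to a composant of the pseudo-arc if and only if each of its non-degenerate subcontinua is a pseudo-arc.*

This may be read as a version for composants of Bing's theorem that the pseudo-arc is the only non-degenerate chainable hereditarily indecomposable continuum [3]. Recall that a *pseudo-solenoid* is a hereditarily indecomposable circle-like continuum which is not chainable. The pseudo-circle is the planar one. Since proper subcontinua of circle-like continua are chainable, we obtain the following.

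**Corollary 1.2.** *Any two composants of any two pseudo-solenoids are homeomorphic, and they are homeomorphic to the composants of the pseudo-arc. In particular, all composants of the pseudo-circle are homeomorphic, and every composant of a pseudo-solenoid embeds in the plane.*

Hereditary indecomposability alone does not give such a conclusion. In Cook's hereditarily indecomposable continuum [5], no two distinct non-degenerate subcontinua are homeomorphic, and hence no two distinct composants are.

If the ambient continuum is hereditarily indecomposable, the homeomorphism in Theorem 1.1 can be chosen to extend continuously to it. We denote the pseudo-arc by $\mathcal P$, and the space of continuous surjections $X\to\mathcal P$, with the uniform metric, by $\mathcal S(X)$.

**Theorem 1.3.** *Let $X$ be a non-degenerate hereditarily indecomposable continuum, and let $C$ be a composant of $X$ all of whose subcontinua are chainable. Then $\mathcal S(X)$ is non-empty and contains a dense $G_\delta$ set of maps $q$ such that*

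1. *$q^{-1}(q(x))=\{x\}$ for all $x\in C$;*
2. *$q$ maps $C$ homeomorphically onto a composant of $\mathcal P$.*

The closest earlier result is Lewis's theorem that a generic self-map of the pseudo-arc is a homeomorphism onto its image [14]. In that setting the domain has arbitrarily fine maps onto an interval, which is not the case here. We use instead that a thin neighbourhood of a proper subcontinuum can be chosen to meet the rest of $X$ in one small place only. This allows us to put the neighbourhood and the rest of $X$ on opposite sides of a point of the real line.

As a consequence of Theorem 1.3, a residual family of composants can be matched simultaneously.

**Corollary 1.4.** *Let $X$ and $X'$ be non-degenerate hereditarily indecomposable continua whose proper subcontinua are chainable, and let $z\in X$ and $z'\in X'$. Then there exist dense $G_\delta$ sets $G\subseteq X$ and $G'\subseteq X'$, both unions of composants, with $z\in G$ and $z'\in G'$, and a homeomorphism $G\to G'$ sending $z$ to $z'$.*

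In order to pass from Theorem 1.3 to Theorem 1.1, we change the compactification. We say that a separable metric space $C$ has the *splitting property* if, for every closed set $F\subsetneq C$, every component of $F$ is compact and has a neighbourhood base in $F$ consisting of sets which are open and closed in $F$.

**Theorem 1.5.** *A separable metric space $C$ is homeomorphic to a composant of a non-degenerate hereditarily indecomposable continuum if and only if*

1. *$C$ is not compact and is the union of an increasing sequence of continua;*
2. *$C$ has the splitting property;*
3. *every subcontinuum of $C$ is indecomposable.*

Finally, we show that the maps in Theorem 1.3 may be forced to identify points in many composants.

**Proposition 1.6.** *If $q$ is a continuous surjection from the pseudo-circle onto $\mathcal P$, then uncountably many composants contain a point $x$ with $q^{-1}(q(x))\neq\{x\}$.*

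We do not know whether the complement of a composant in the pseudo-circle is homeomorphic to the complement of a composant in the pseudo-arc.

## 2. Notation and preliminaries

All spaces are separable and metric, with metric $d$, and all maps are continuous. We write $\|\cdot\|$ for the supremum norm. An *$\varepsilon$-map* is a map whose fibres have diameter less than $\varepsilon$.

A *continuum* is a non-empty compact connected space. It is *chainable* if it admits an $\varepsilon$-map into $[0,1]$ for every $\varepsilon>0$. It is *indecomposable* if it is not the union of two proper subcontinua, and *hereditarily indecomposable* if all its subcontinua are indecomposable. The latter holds if and only if any two intersecting subcontinua are nested. The *composant* of a point is the union of all proper subcontinua containing it. Whenever we speak of composants, the continuum is understood to be non-degenerate.

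We use the following standard facts, for which we refer to [15]. An indecomposable continuum has uncountably many composants. They are pairwise disjoint and dense, and each is the union of an increasing sequence of proper subcontinua. In a compact space, every component has a neighbourhood base of sets which are open and closed. In particular, compact spaces have the splitting property.

**Lemma 2.1.** *Let $N_1\subseteq N_2\subseteq\cdots$ be proper subcontinua of a hereditarily indecomposable continuum $X$. If their union is dense, then it is a composant of $X$.*

*Proof.* Fix $z\in N_1$. The union is contained in the composant of $z$. Conversely, a proper subcontinuum containing $z$ is nested with each $N_k$. By density it cannot contain all of them, so it is contained in one. ∎

**Lemma 2.2.** *Let $q:X\to Y$ be a surjection between compact spaces. Suppose that $u:X\to[0,1]$ satisfies $|u(x)-u(x')|<\eta$ whenever $q(x)=q(x')$. Then there exists $v:Y\to[0,1]$ with $\|v\circ q-u\|<\eta$.*

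*Proof.* For each $y\in Y$, choose $x_y\in q^{-1}(y)$. By compactness, $y$ has an open neighbourhood $V_y$ such that $|u-u(x_y)|<\eta$ on $q^{-1}(V_y)$. Take a partition of unity $(\theta_y)$ subordinate to a finite subcover, and let $v=\sum_y u(x_y)\theta_y$. ∎

We need three facts about the pseudo-arc.

**Theorem 2.3** (Bing [2, 3]). *The pseudo-arc is homogeneous. A non-degenerate continuum is homeomorphic to it if and only if it is chainable and hereditarily indecomposable.*

**Theorem 2.4** (Henderson [8]). *There exists a map $f:[0,1]\to[0,1]$ with $f(0)=0$ and $f(1)=1$ whose inverse limit is a pseudo-arc.*

**Theorem 2.5** (Irwin–Solecki [9]). *Given surjections $p,p':\mathcal P\to[0,1]$ and $\eta>0$, there exists a homeomorphism $h$ of $\mathcal P$ with $\|p\circ h-p'\|<\eta$.*

The coordinate projections of Henderson's inverse limit are onto, have arbitrarily small fibres, and vanish at $(0,0,\dots)$. By homogeneity, this yields the familiar fact that every point of the pseudo-arc is an endpoint.

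**Lemma 2.6.** *For every $y\in\mathcal P$ and $\varepsilon>0$, there exists a surjective $\varepsilon$-map $p:\mathcal P\to[0,1]$ with $p(y)=0$.*

Lastly, we recall the standard crookedness property of hereditarily indecomposable continua.

**Theorem 2.7** (Krasinkiewicz–Minc [11]). *Let $M$ be a hereditarily indecomposable continuum, let $A,B\subseteq M$ be disjoint closed sets, and let $U\supseteq A$ and $V\supseteq B$ be open. Then $M$ is the union of closed sets $M_0,M_1,M_2$ with*
$$A\subseteq M_0,\quad B\subseteq M_2,\quad M_0\cap M_2=\emptyset,\quad M_0\cap M_1\subseteq V,\quad M_1\cap M_2\subseteq U.$$

## 3. Lifting through folds

We call a map $g:\mathbb R\to\mathbb R$ *liftable over* a space $C$ if, for every bounded map $\psi:C\to\mathbb R$ and every $\varepsilon>0$, there exists a bounded map $\chi:C\to\mathbb R$ with $\|g\circ\chi-\psi\|\le\varepsilon$. Homeomorphisms of $\mathbb R$ are liftable. Compositions of liftable maps are liftable, by uniform continuity on bounded sets. The basic map to consider is the *fold*
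$$s(t)=\begin{cases}t,&t\le1,\\ 2-t,&1\le t\le2,\\ t-2,&t\ge2.\end{cases}$$

For compact spaces, lifting results of this kind are due to Krasinkiewicz and Minc [11] and to Oversteegen and Tymchatyn [17]. We give the arguments, since we need the first one for non-compact spaces as well.

**Lemma 3.1.** *Suppose that $C$ has the splitting property and that all its subcontinua are indecomposable. Then $s$ is liftable over $C$.*

*Proof.* Let $\psi:C\to\mathbb R$ be bounded, let $0<\varepsilon<1/2$, and put $F=\psi^{-1}([0,1])$. If $F=C$, we take $\chi=\psi$. So assume that $F\ne C$.

Call a triple $(F_0,F_1,F_2)$ of closed subsets of $F$ *good* if
$$F_0\cap F_2=\emptyset,\qquad \psi>1-\varepsilon\ \text{ on }F_0\cap F_1,\qquad \psi<\varepsilon\ \text{ on }F_1\cap F_2,$$
$$\psi>0\ \text{ on }F_1\cup F_2,\qquad \psi<1\ \text{ on }F_0\cup F_1.$$
We claim that $F$ is the union of a good triple.

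Let $M$ be a component of $F$. It is a hereditarily indecomposable continuum. Apply Theorem 2.7 in $M$ with
$$A=\{\psi=0\},\quad B=\{\psi=1\},\quad U=\{\psi<\varepsilon\},\quad V=\{\psi>1-\varepsilon\}.$$
The resulting triple $(M_0,M_1,M_2)$ is good. Indeed, $A$ misses $M_2$ because $A\subseteq M_0$, and it misses $M_1$ because $A\cap M_1\subseteq A\cap V=\emptyset$. The argument for $B$ is symmetric.

Since the $M_i$ are compact, their closed $\delta$-neighbourhoods in $F$ still form a good triple for small $\delta>0$. By the splitting property, the union of these neighbourhoods contains an open and closed subset of $F$ which contains $M$.

Countably many such open and closed sets cover $F$. Removing from each one its predecessors, we obtain a partition of $F$ into open and closed sets $W_j$, each covered by a good triple $(F_0^j,F_1^j,F_2^j)$. The sets $F_i=\bigcup_j(W_j\cap F_i^j)$ are closed and form a good triple with union $F$. This proves the claim.

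Let $m:\mathbb R\to\mathbb R$ be the identity outside $(0,1)$, equal to $0$ on $[0,\varepsilon]$, equal to $1$ on $[1-\varepsilon,1]$, and affine on $[\varepsilon,1-\varepsilon]$. Then $|m(t)-t|\le\varepsilon$ for all $t$. Define
$$\chi=\begin{cases}m\circ\psi&\text{on }F_0\cup\{\psi\le0\},\\ 2-m\circ\psi&\text{on }F_1,\\ 2+m\circ\psi&\text{on }F_2\cup\{\psi\ge1\}.\end{cases}$$
These three closed sets cover $C$, and the first is disjoint from the third. The first two meet in $F_0\cap F_1$, where both formulas give $1$. The last two meet in $F_1\cap F_2$, where both give $2$. Hence $\chi$ is continuous and bounded, and $s\circ\chi=m\circ\psi$. ∎

**Lemma 3.2.** *Let $X$ be a hereditarily indecomposable continuum, and let $f:[0,1]\to[0,1]$ fix $0$ and $1$. For every $\psi:X\to[0,1]$ and $\varepsilon>0$, there exists $\chi:X\to[0,1]$ with $\|f\circ\chi-\psi\|\le\varepsilon$.*

*Proof.* Let $g:\mathbb R\to\mathbb R$ be piecewise affine with finitely many pieces, none of them constant, and increasing on both unbounded pieces. We show that $g$ is liftable over $X$, by induction on the number of its maximal intervals of monotonicity.

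If there is only one such interval, then $g$ is a homeomorphism. Otherwise, among the bounded ones choose an interval $[b,c]$ whose image $J$ is shortest. The images of the two adjacent intervals contain $J$. Hence there exist $b'<b$ and $c'>c$ such that $g$ maps each of $[b',b]$, $[b,c]$ and $[c,c']$ homeomorphically onto $J$.

Let $g'$ agree with $g$ outside $(b',c')$ and be affine on $[b',c']$. Then $g=g'\circ\sigma$, where $\sigma$ is the identity outside $[b',c']$ and equals $(g'|_{[b',c']})^{-1}\circ g$ on it. We have $\sigma=\alpha\circ s\circ\beta$ for suitable homeomorphisms $\alpha,\beta$ of $\mathbb R$, so $\sigma$ is liftable by Lemma 3.1. As $g'$ has two intervals of monotonicity fewer than $g$, this completes the induction.

Now approximate $f$ within $\varepsilon/2$ by a piecewise affine self-map $g$ of $[0,1]$ which fixes the endpoints and has no constant pieces. Extend $g$ by the identity, and choose $\chi:X\to\mathbb R$ with $\|g\circ\chi-\psi\|\le\varepsilon/2$. Since $\psi$ takes values in $[0,1]$, truncating $\chi$ to $[0,1]$ does not increase this error. The truncated map is as required. ∎

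**Lemma 3.3.** *Let $X$ be a hereditarily indecomposable continuum, let $\psi:X\to\mathbb R$ be non-constant, and let $\tau>0$. Then there exists $q\in\mathcal S(X)$ such that $q(x)=q(x')$ implies $|\psi(x)-\psi(x')|<\tau$.*

*Proof.* We may assume that $\psi(X)=[0,1]$ and $\tau<1$. Let $f$ be the map from Theorem 2.4, and put $\psi_0=\psi$. By Lemma 3.2 and uniform continuity, we can choose inductively $\psi_{n+1}:X\to[0,1]$ such that
$$\|f^{j+1}\circ\psi_{n+1}-f^j\circ\psi_n\|\le2^{-n-3}\tau\qquad\text{for }0\le j\le n.$$
The uniform limits $q_i=\lim_n f^{n-i}\circ\psi_n$ exist and satisfy $f\circ q_{i+1}=q_i$. Thus $q=(q_i)_{i\ge0}$ maps $X$ into the inverse limit of $f$.

Since $\|q_0-\psi\|\le\tau/4$, the required implication holds and $q$ is not constant. By Theorem 2.3, the continuum $q(X)$ is a pseudo-arc, which we identify with $\mathcal P$. ∎

## 4. Maps onto the pseudo-arc: Proof of Theorem 1.3

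Throughout this section, $X$ is a non-degenerate hereditarily indecomposable continuum. The space $\mathcal S(X)$ is non-empty by Lemma 3.3. It is complete, since a uniform limit of surjections between compact spaces is a surjection.

Given a subcontinuum $N\subseteq X$ and $\varepsilon>0$, we let
$$\mathcal U(N,\varepsilon)=\{q\in\mathcal S(X)\mid d(x,x')<\varepsilon\text{ whenever }x\in N,\ x'\in X\text{ and }q(x)=q(x')\}.$$
By compactness, this set is open. Note that $x'$ ranges over all of $X$, and not only over $N$.

**Proposition 4.1.** *If $N$ is a proper subcontinuum of a chainable continuum $N'\subseteq X$, then $\mathcal U(N,\varepsilon)$ is dense in $\mathcal S(X)$ for every $\varepsilon>0$.*

*Proof.* Fix $q_0\in\mathcal S(X)$ and $\rho>0$. We construct $q\in\mathcal U(N,\varepsilon)$ within distance $\rho$ of $q_0$.

Choose $w\in N'\setminus N$. By Lemma 2.6, there exists a surjective $\rho$-map $p:\mathcal P\to[0,1]$ with $p(q_0(w))=0$. Take $\eta\in(0,1/10)$ such that
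$$|p(y)-p(y')|<5\eta\quad\Longrightarrow\quad d(y,y')<\rho.\tag{4.1}$$
The map $u=p\circ q_0:X\to[0,1]$ is onto, and $u(w)=0$. Choose $\delta>0$, smaller than both $\varepsilon$ and $d(w,N)$, such that
$$d(x,x')<\delta\quad\Longrightarrow\quad|u(x)-u(x')|<\eta.\tag{4.2}$$

Since $N'$ is a pseudo-arc, Lemma 2.6 also provides a $\delta$-map $r:N'\to[0,1]$ with $r(w)=0$. Extend it to a map $r:X\to[0,1]$. By compactness, there exist an open set $U\supseteq N'$ and $\tau\in(0,\eta)$ such that
$$x,x'\in U,\ \ |r(x)-r(x')|\le3\tau\quad\Longrightarrow\quad d(x,x')<\delta.\tag{4.3}$$
Taking $x'=w$, we see that $r>3\tau$ on $N$.

The set
$$O=\{x\in X\mid r(x)<\tau\text{ and }u(x)<\tau\}$$
is an open neighbourhood of $w$ which misses $N$. Let $M$ be the component of $X\setminus O$ containing $N$. The continua $M$ and $N'$ intersect, so they are nested. Since $w\in N'\setminus M$, we obtain $M\subseteq N'\subseteq U$. Consequently, $X\setminus O$ is the union of two disjoint closed sets $W$ and $W'$ with
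$$N\subseteq M\subseteq W\subseteq U.$$

Define $\psi:X\to\mathbb R$ by
$$\psi=\begin{cases}-\max\{r-\tau,0\}&\text{on }W,\\ \phantom{-}\max\{u-\tau,0\}&\text{on }\overline O\cup W'.\end{cases}$$
These two closed sets cover $X$. Their intersection lies in $\overline O$, where both expressions vanish. Hence $\psi$ is continuous. It is not constant, since $\psi(w)=0$ and $\psi<-2\tau$ on $N$.

**Claim 4.2.** *Suppose that $|\psi(x)-\psi(x')|<\tau$. Then*

(a) *$|u(x)-u(x')|<2\eta$;*

(b) *if $x\in N$, then $d(x,x')<\varepsilon$.*

To prove (a), we distinguish three cases.

- If $x,x'\in W$, then $|r(x)-r(x')|<2\tau$, and (4.3) and (4.2) give $|u(x)-u(x')|<\eta$.
- If $x,x'\notin W$, then $|u(x)-u(x')|<2\tau<2\eta$.
- If $x\in W$ and $x'\notin W$, then $\psi(x)\le0\le\psi(x')$, so that $r(x)<2\tau$ and $u(x')<2\tau$. By (4.3) we have $d(x,w)<\delta$, and thus $u(x)<\eta$. Both values of $u$ therefore lie in $[0,2\eta)$.

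For (b), note that $\psi(x)<-2\tau$ forces $\psi(x')<0$. Hence $x'\in W$ and $|r(x)-r(x')|<\tau$, and (4.3) gives $d(x,x')<\delta<\varepsilon$. This proves the claim.

By Lemma 3.3, there exists $q_1\in\mathcal S(X)$ such that the hypothesis of the claim holds whenever $q_1(x)=q_1(x')$. Part (b) shows that $q_1\in\mathcal U(N,\varepsilon)$. Part (a) and Lemma 2.2 give a map $v:\mathcal P\to[0,1]$ with $\|v\circ q_1-u\|<2\eta$.

As $u$ is onto, $v(\mathcal P)=[a,b]$ with $a<2\eta$ and $b>1-2\eta$. Composing $v$ with the increasing affine map of $[a,b]$ onto $[0,1]$, we obtain a surjection $p':\mathcal P\to[0,1]$ with $\|p'\circ q_1-u\|<4\eta$.

By Theorem 2.5, there exists a homeomorphism $h$ of $\mathcal P$ with $\|p\circ h-p'\|<\eta$. The map $q=h\circ q_1$ has the same fibres as $q_1$, so it belongs to $\mathcal U(N,\varepsilon)$. Moreover, $\|p\circ q-p\circ q_0\|<5\eta$. By (4.1), it lies within distance $\rho$ of $q_0$. ∎

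For $q\in\mathcal S(X)$, we write $I(q)=\{x\in X\mid q^{-1}(q(x))=\{x\}\}$.

**Lemma 4.3.** *The restriction of $q$ to $I(q)$ is an embedding. It maps every composant of $X$ contained in $I(q)$ onto a composant of $\mathcal P$.*

*Proof.* The restriction is injective. For closed $F\subseteq X$ we have $q(F\cap I(q))=q(F)\cap q(I(q))$, so it is also closed onto its image.

Let $C\subseteq I(q)$ be a composant, and write it as the union of an increasing sequence of proper subcontinua $N_k$. Since $q^{-1}(q(N_k))=N_k\ne X$, each $q(N_k)$ is a proper subcontinuum of $\mathcal P$. Their union $q(C)$ is dense, because $C$ is dense and $q$ is onto. By Lemma 2.1, it is a composant. ∎

Now let $C=\bigcup_kN_k$ be as in Theorem 1.3, where the continua $N_k$ are strictly increasing. We apply Proposition 4.1 to each pair $N_k\subsetneq N_{k+1}$. By the Baire category theorem, $\bigcap_k\mathcal U(N_k,1/k)$ is a dense $G_\delta$ subset of $\mathcal S(X)$. Every $q$ in this set satisfies $C\subseteq I(q)$, which is assertion (1). Assertion (2) follows from Lemma 4.3. This proves Theorem 1.3. ∎

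### 4.1 Proof of Corollary 1.4

Choose $q\in\mathcal S(X)$ such that $I(q)$ contains the composant of $z$. Let $E$ be the union of all composants contained in $I(q)$. We first show that $X\setminus E$ is $\sigma$-compact.

The set $X\setminus I(q)$ is the union of the closed sets
$$B_n=\{x\in X\mid q(x')=q(x)\text{ for some }x'\text{ with }d(x,x')\ge1/n\}.$$
Let $(O_j)$ be a countable base of non-empty open subsets of $X$. Let $B_{n,j}$ be the union of all subcontinua of $X\setminus O_j$ which meet $B_n$. This set is closed, since a Hausdorff limit of such subcontinua is again one. A point lies outside $E$ exactly when a proper subcontinuum joins it to some $B_n$. Hence $X\setminus E=\bigcup_{n,j}B_{n,j}$.

It follows that $q(E)=\mathcal P\setminus q(X\setminus E)$ is a $G_\delta$ set. By Lemma 4.3, it is a union of composants.

Define $q'$ and $E'$ in the same way for $X'$ and $z'$. By homogeneity of $\mathcal P$, we may assume that $q'(z')=q(z)$. Let
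$$D=q(E)\cap q'(E'),\qquad G=q^{-1}(D),\qquad G'=q'^{-1}(D).$$
Then $G$ and $G'$ are $G_\delta$ sets containing $z$ and $z'$, respectively. They are unions of composants and are therefore dense. By Lemma 4.3, $(q'|_{G'})^{-1}\circ q|_G$ is the required homeomorphism. ∎

## 5. Changing the compactification

We begin with the splitting property for composants and a converse to Lemma 3.1.

**Lemma 5.1.** *Every composant $C$ of an indecomposable continuum $X$ satisfies conditions (1) and (2) of Theorem 1.5.*

*Proof.* The set $C$ is a dense proper subset of $X$, so it is not compact. The rest of (1) was recalled in Section 2.

Let $F\subsetneq C$ be closed in $C$. Its closure $\overline F$ in $X$ satisfies $\overline F\cap C=F$, so $\overline F\ne X$. Given $x\in F$, the component $M$ of $\overline F$ containing $x$ is thus a proper subcontinuum of $X$. Hence $M\subseteq C\cap\overline F=F$, and $M$ is the component of $F$ containing $x$. It has a neighbourhood base of open and closed sets in $\overline F$, and their intersections with $F$ form such a base in $F$. ∎

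**Lemma 5.2.** *Let $X$ be a continuum. Suppose that for every map $\psi:X\to\mathbb R$ there exists a map $\chi:X\to\mathbb R$ with $\|s\circ\chi-\psi\|<1/2$. Then $X$ is hereditarily indecomposable.*

*Proof.* Suppose for a contradiction that $A$ and $B$ are intersecting subcontinua with points $a\in A\setminus B$ and $b\in B\setminus A$. The function
$$\psi(x)=\frac12-\frac32\,\frac{d(x,B)}{d(a,B)}+\frac32\,\frac{d(x,A)}{d(b,A)}$$
satisfies $\psi\le1/2$ on $A$ and $\psi\ge1/2$ on $B$. Moreover, $\psi(a)=-1$ and $\psi(b)=2$. Let $\chi$ be as in the hypothesis.

On $A$ we have $s\circ\chi<1$, so $\chi$ omits the value $1$ there. Further, $s(\chi(a))<0$ gives $\chi(a)<0$. By connectedness, $\chi<1$ on $A$.

On $B$ we have $s\circ\chi>0$, so $\chi$ omits the value $2$ there. Further, $s(\chi(b))>1$ gives $\chi(b)>3$. Thus $\chi>2$ on $B$. This contradicts $A\cap B\ne\emptyset$. ∎

### 5.1 Proof of Theorem 1.5

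The three conditions are necessary, by Lemma 5.1 and the definition of hereditary indecomposability.

Conversely, suppose that $C$ satisfies them. By Lemma 3.1, for each bounded map $\psi:C\to\mathbb R$ we may choose a bounded map $\psi^*$ with $\|s\circ\psi^*-\psi\|\le1/4$. Take countably many bounded functions which together embed $C$ in the Hilbert cube. Let $\mathcal A$ be the smallest family which contains these functions and the rational constants, and is closed under sums, products and the operation $\psi\mapsto\psi^*$. This family is countable.

The map $x\mapsto(\psi(x))_{\psi\in\mathcal A}$ embeds $C$ in a countable product of compact intervals. Identify $C$ with its image and let $X$ be its closure. By condition (1), $X$ is a non-degenerate continuum.

Every member of $\mathcal A$ extends continuously to $X$, and the inequalities $\|s\circ\psi^*-\psi\|\le1/4$ persist for the extensions. By the Stone–Weierstrass theorem, the extensions are uniformly dense among all real-valued maps on $X$. Lemma 5.2 now shows that $X$ is hereditarily indecomposable.

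Finally, $C$ is the union of an increasing sequence of continua, none of which equals $X$ since $C$ is not compact. By Lemma 2.1, $C$ is a composant of $X$. ∎

### 5.2 Proof of Theorem 1.1

The condition is necessary, since every non-degenerate subcontinuum of $\mathcal P$ is a pseudo-arc by Theorem 2.3.

Conversely, let $C$ be a composant of an indecomposable continuum, and suppose that all its non-degenerate subcontinua are pseudo-arcs. Then $C$ satisfies condition (3) of Theorem 1.5, and it satisfies (1) and (2) by Lemma 5.1. Hence $C$ is homeomorphic to a composant of a hereditarily indecomposable continuum. All subcontinua of this composant are chainable, so by Theorem 1.3 it is homeomorphic to a composant of $\mathcal P$. ∎

By homogeneity, all composants of $\mathcal P$ are homeomorphic. Since $\mathcal P$ embeds in the plane, Corollary 1.2 follows.

## 6. Exceptional composants: Proof of Proposition 1.6

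Let $X$ be the pseudo-circle, and let $H$ be its homeomorphism group with the uniform topology. This is a Polish group. We use two known facts. First, $H$ contains a minimal, and hence fixed point free, homeomorphism [7]. Second, every $H$-orbit is a union of uncountably many composants [10].

Let $q\in\mathcal S(X)$, and suppose for a contradiction that $X\setminus I(q)$ is contained in countably many composants $C_i$. Choose points $z_i\in C_i$ and let
$$H_{ij}=\{h\in H\mid h(C_i)=C_j\}=\{h\in H\mid h(z_i)\in C_j\}.$$
These are $F_\sigma$ sets, since composants are $\sigma$-compact.

Let $h\in H$ be fixed point free, and let $p:\mathcal P\to[0,1]$ be a surjective $\varepsilon$-map. The function $p\circ q-p\circ q\circ h$ is non-positive where $p\circ q=0$ and non-negative where $p\circ q=1$. Hence it has a zero, and at this point $q$ and $q\circ h$ are $\varepsilon$-close. Letting $\varepsilon\to0$, we find $x\in X$ with $q(x)=q(h(x))$. As $h(x)\ne x$, both points lie outside $I(q)$. Thus $h\in H_{ij}$ for some $i$ and $j$.

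The fixed point free homeomorphisms form a non-empty open subset of $H$. By the Baire category theorem, some $H_{ij}$ has non-empty interior. It is a coset of the subgroup $H_{ii}$, which is therefore open and has countable index. But then the orbit of $z_i$ meets only countably many composants, a contradiction. ∎
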